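\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Construction}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\cHom}{\mathcal{H}\mathnormal{om}}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
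\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\title{A short construction of Hacking's compactification of the space of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\pagestyle{plain}

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of Hacking's theorem
(\cite{H1}, Theorem~2.21) that the moduli stack $\cM_d$ of stable pairs of degree $d \ge 4$
is a separated and proper Deligne--Mumford stack. A stable pair is a degeneration $(X,D)$
of the plane together with a curve of degree $d$, such that $K_X+(\frac{3}{d}+\epsilon)D$ is
semi-log-canonical and ample for small $\epsilon>0$. We treat every $d \ge 4$ and keep the
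original notion of family over an arbitrary noetherian base, so we obtain the original stack,
with its scheme structure.

The proof in \cite{H1} has three main parts. Boundedness is deduced from the classification of
smoothable surface singularities \cite{KSB}, the topology of their Milnor fibres, and
Koll\'ar's Matsusaka type theorem for singular surfaces \cite{Ko1}. Limits are found by running
three minimal model programs and then taking a canonical model. The stack is built by
developing a $\bQ$-Gorenstein obstruction theory and verifying Artin's axioms. The published
version \cite{H2} is more streamlined but has the same plan. A second approach is through
polarised Calabi--Yau pairs (Koll\'ar and Xu \cite{KX}, Birkar \cite{B}; see also \cite{ABB}).
It rests on the general moduli theory of stable pairs \cite{Ko3}, together with either stable
reduction over a base of arbitrary dimension or Birkar's boundedness theorems.

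Our proof simplifies each of the three parts.
\begin{enumerate}
\item We bound the index of $X$ by comparing the weights of an element of the local covering
group with those of its inverse. No list of smoothable singularities is needed, and for
$3 \mid d$ the bound $2d/3$ of \cite{H1} improves to $d/3$. An explicit very ample multiple of
$-K_X$ then comes directly from the vanishing theorem.
\item The stable limit is a single canonical model of any semistable model. An elementary
inequality on the dual graph of the special fibre shows that this model has the required form.
\item The stack is a quotient of a stratum of a Hilbert scheme, so no obstruction theory is
needed. This step is known in substance: it rests on a case of Koll\'ar's theorem on hulls
\cite{Ko2}. We prove that case in a few lines, by a device used by Lee and Nakayama \cite{LN}.
\end{enumerate}
We use no result of \cite{H1} or \cite{H2}, no boundedness theorem, and no existence theorem
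for moduli of stable pairs. We do use standard theorems of birational geometry. One of them is
inversion of adjunction, of which \cite{H1} proves the case it requires; we claim no saving at
that point. The classification and smoothness results of \cite{H1} are not considered here.

The paper is arranged as follows. Section~\ref{setup} recalls the definitions and states the
results, and Section~\ref{review} lists the theorems we quote. Section~\ref{smoothings}
collects the properties of one parameter smoothings. We prove boundedness in
Section~\ref{bounding}, and existence and uniqueness of limits in Section~\ref{limits}.
Section~\ref{pfbc} deals with the base change condition. In Section~\ref{construct} we
construct the stack and finish the proof.

\section{Definition of the compactification} \label{setup}

The definitions are those of \cite{H1}, Sections~2 and 8.

\begin{notn}
Schemes are noetherian and defined over $\bC$, and $k \supset \bC$ is an algebraically closed
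field. A surface is reduced and of pure dimension $2$. Fix $d \ge 4$ and write
$\frac{3}{d}=\frac{p}{q}$ in lowest terms. Thus $(p,q)$ is $(3,d)$ or $(1,\frac{d}{3})$,
and $p<q$.
\end{notn}

\begin{defn}
A \emph{family of pairs} $(\cX,\cD)/S$ consists of a flat proper morphism $\cX \to S$ whose
geometric fibres are Cohen--Macaulay (CM) surfaces, and a closed subscheme $\cD \subset \cX$,
subject to the following condition. There is an open subscheme $j \colon \cU \to \cX$, with
finite complement in each fibre, such that $\omega_{\cU/S}$ is invertible, $\cD \cap \cU$ is a
Cartier divisor flat over $S$, and $\cD$ is the scheme theoretic closure of $\cD \cap \cU$.
One pulls back $\cD$ by pulling back $\cD \cap \cU$ and taking the closure. We put
$$\omega_{\cX/S}^{[i]}=j_*\omega_{\cU/S}^{\otimes i}, \qquad
\cO_{\cX}(i\cD)=j_*\cO_{\cU}(i\cD).$$
For a line bundle $\cL$ on $\cU$, the sheaf $j_*\cL$ \emph{commutes with base change} if
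$(j_*\cL)_{S'} \to (j_{S'})_*\cL_{S'}$ is an isomorphism for every $S' \to S$. The family is
\emph{allowable} if this holds for $\omega_{\cX/S}^{[i]}$ and $\cO_{\cX}(i\cD)$, for all
$i \in \bZ$.
\end{defn}

\begin{rem} \label{rem-depth}
By flatness, $\cO_{\cX}$ has depth at least $2$ at each point outside $\cU$. So
$j_*\cO_{\cU}=\cO_{\cX}$, and the same is true after any base change.
\end{rem}

\begin{defn}
Let $B$ be an effective $\bQ$-divisor on a CM surface $X$ with normal crossings in
codimension $1$. Let $X^{\nu}$ be the normalisation, and $\Delta^{\nu}$, $B^{\nu}$ the inverse
images of the double curve and of $B$. We call $(X,B)$ \emph{semi-log-canonical} (slc) if
$K_X+B$ is $\bQ$-Cartier and $(X^{\nu},\Delta^{\nu}+B^{\nu})$ is log canonical (lc).
In this case $X$ is smooth at the generic points of $B$.
\end{defn}

\begin{defn} \label{def-stable}
A proper connected surface $X/k$ with an effective Weil divisor $D$ is a
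\emph{stable pair of degree $d$} if
\begin{enumerate}
\item for some rational $a>\frac{3}{d}$, the pair $(X,aD)$ is slc and $K_X+aD$ is ample;
\item $qK_X+pD \sim 0$;
\item $(X,D)$ is the special fibre of a family of pairs $(\cX,\cD)$ over a DVR, such that the
geometric generic fibre of $\cX$ is $\bP^2$, and $K_{\cX}$ and $\cD$ are $\bQ$-Cartier.
\end{enumerate}
\end{defn}

\begin{rem}
By (1) and (2), both $D$ and $-K_X$ are $\bQ$-Cartier and ample. So (1) remains true when $a$
is moved closer to $\frac{3}{d}$.
\end{rem}

\begin{defn} \label{def-Md}
Let $Z_0$ be the base of a finite type versal allowable deformation of a stable pair. (We
construct one in Section~\ref{construct}.) Let $Z_1 \subset Z_0$ be the open subscheme where
the surface is $\bP^2$, and $Z_2$ its scheme theoretic closure. An allowable deformation is
\emph{smoothable} if it is a pullback of the family over $Z_2$. We write $\cM_d(S)$ for the
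groupoid of allowable families over $S$ whose geometric fibres are stable pairs of degree $d$
and which induce a smoothable deformation at every geometric point of $S$.
\end{defn}

\begin{thm}[Hacking] \label{thm-main}
For every $d \ge 4$, the groupoid $\cM_d$ is a Deligne--Mumford stack, separated and proper
over $\bC$. The pairs $(\bP^2,C)$ with $C$ smooth form a dense open substack.
\end{thm}

In Section~\ref{construct} we deduce this from the three theorems below, which are proved in
Sections~\ref{bounding} and \ref{limits}.

\begin{notn}
We write $0 \in T$ for a pointed smooth affine curve over $k$, which we shrink around $0$
without comment, and $T^{\times}=T \setminus \{0\}$. A \emph{smoothing} is a projective family of pairs
$(\cX,\cD)/T$ such that $K_{\cX}$ and $\cD$ are $\bQ$-Cartier and the geometric fibres of $\cX$
over $T^{\times}$ are isomorphic to $\bP^2$. Its fibre over $0$ is written $(X,D)$.
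\end{notn}

\begin{thm} \label{thm-bounded}
There is a positive integer $M$, depending only on $d$ and divisible by $p$ and $q$, such that
for every stable pair $(X,D)$ of degree $d$ the sheaves $\omega_X^{[-M/p]}$ and
$\cO_X(\frac{M}{q}D)$ are isomorphic very ample line bundles with no higher cohomology.
\end{thm}

\begin{thm} \label{thm-exist}
Let $\cC^{\times} \subset \bP^2 \times T^{\times}$ be a family of smooth curves of degree $d$.
After a finite base change, $(\bP^2 \times T^{\times},\cC^{\times})$ extends to a smoothing of
a stable pair.
\end{thm}

\begin{thm} \label{thm-unique}
An isomorphism over $T^{\times}$ between two smoothings of stable pairs of degree $d$ extends
to an isomorphism over $T$.
\end{thm}

\section{A review of some birational geometry} \label{review}

The following are the substantial results that we use without proof.

\begin{thm}[Inversion of adjunction] \label{thm-adj} \leavevmode
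\begin{enumerate}
\item Let $V$ be a normal CM threefold, $Y \subset V$ a reduced Cartier divisor, and $B$ an
effective $\bQ$-divisor having no component in common with $Y$. Suppose $K_V$ and $B$ are
$\bQ$-Cartier. Then $(V,Y+B)$ is lc near $Y$ if and only if $(Y,B|_Y)$ is slc.
\item Let $(\cX,\cD)/S$ be a projective family of pairs, with $S$ of finite type over $\bC$ and
$K_{\cX/S}$, $\cD$ both $\bQ$-Cartier. For each rational $a>0$, the points of $S$ whose
geometric fibre $(X,aD)$ is slc form an open set.
\end{enumerate}
\end{thm}

Part (1) is due to Shokurov \cite{Sh}, and to Kawakita \cite{Ka} in all dimensions. For the
fact that $Y$ has normal crossings in codimension $1$, see \cite{KM}, Theorem~4.15.
Part (2) is the usual form of the theorem for families (\cite{Ko3}, Corollary~4.45).

\begin{thm} \label{thm-klt}
Let $(V,B)$ be a Kawamata log terminal (klt) pair, projective over an affine variety $S$.
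Positivity is understood relative to $S$.
\begin{enumerate}
\item $\cO_V(A)$ is CM for every $\bQ$-Cartier Weil divisor $A$
{\rm (\cite{KM}, Corollary~5.25)}.
\item If $A$ is Cartier and $A-(K_V+B)$ is nef and big, then $H^i(\cO_V(A))=0$ for $i>0$
{\rm (\cite{KMM}, Theorem~1-2-5 and Remark~1-2-6)}.
\item If $K_V+B$ is big, then $(V,B)$ has a canonical model over $S$
{\rm (\cite{BCHM}, Theorem~1.2)}. This is a birational map
$\psi \colon V \dashrightarrow V'$ to a normal variety projective over $S$, such that
$\psi^{-1}$ contracts no divisor, $K_{V'}+\psi_*B$ is ample, and on a common resolution, with
maps $u$ to $V$ and $v$ to $V'$,
$$u^*(K_V+B)=v^*(K_{V'}+\psi_*B)+F$$
with $F$ effective and $v$-exceptional.
\end{enumerate}
\end{thm}

\begin{thm}[Semistable reduction; \cite{KKMS}, \cite{KM}, Theorem~7.17] \label{thm-ss}
After a finite base change, a family $(\bP^2 \times T^{\times},\cC^{\times})$ of smooth plane
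curves extends to a pair $(\cY,\cC)$, with $\cY$ a smooth threefold projective over $T$ and
$\cC$ the closure of $\cC^{\times}$, such that the special fibre $Y$ is reduced and $Y+\cC$ has
simple normal crossings.
\end{thm}

\section{Smoothings of stable pairs} \label{smoothings}

\begin{lem} \label{lem-curve}
Every stable pair $(X,D)/k$ has a smoothing over a curve $T$.
\end{lem}

\begin{proof}
Completing the DVR in Definition~\ref{def-stable}(3), we may take it to be $k[[t]]$. The family
is projective because $-K_X$ is ample. Choose $m>0$ such that $\omega_{\cU}^{\otimes m}$ and
$\cO_{\cU}(m\cD)$ extend to line bundles on $\cX$. The family and these two extensions are
defined over a finitely generated $k[t]$-subalgebra $R \subset k[[t]]$. Over the variety
$\Spec R$ the general surface is $\bP^2$, and the fibre at the $k$-point
$R \to k[[t]] \to k$ is $(X,D)$. Now pull back to the normalisation of a curve joining this
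point to a general one.
\end{proof}

\begin{lem} \label{lem-torsion}
The total space $\cX$ of a smoothing is normal and CM. If $E$ is a Weil divisor on $\cX$ and
$mE \sim 0$ for some $m>0$, then $E \sim 0$.
\end{lem}

\begin{proof}
The fibres are CM, the special one is reduced and the others are smooth. So $\cX$ is CM and
regular in codimension $1$. The Picard group of the generic fibre is torsion free, so we may
assume that $E$ is supported on $X$. A rational function with divisor $mE$ is then constant on
the generic fibre, so $mE$ is a multiple of $X$. As $X$ is reduced, $E$ is an integer multiple
of $X \sim 0$.
\end{proof}

\begin{rem} \label{rem-trivial}
Let $\cX/S$ be flat and proper, and let $\cF$ be a coherent sheaf on $\cX$, flat over $S$.
If $\cF_s \cong \cO_{\cX_s}$ and $H^1(\cO_{\cX_s})=0$, then $\cF \cong \cO_{\cX}$ over a
neighbourhood of $s$. Indeed, the generator of $\cF_s$ lifts, by cohomology and base change.
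\end{rem}

\begin{prop} \label{prop-smoothing}
Let $(\cX,\cD)/T$ be a smoothing of a stable pair $(X,D)$, and let $a$ be as in
Definition~\ref{def-stable}(1).
\begin{enumerate}
\item $(\cX,X+a\cD)$ is lc and $\cX$ is klt.
\item $H^i(X,\cL|_X)=0$ for $i>0$ and every relatively nef line bundle $\cL$ on $\cX$.
\item There is a relatively ample $\bQ$-Cartier Weil divisor $\cH$, Cartier outside a finite
subset of $X$, such that $K_{\cX} \sim -p\cH$ and $\cD \sim q\cH$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The pair is lc by Theorem~\ref{thm-adj}(1). Since $X$ is Cartier and $\cX \setminus X$ is
smooth, $\cX$ is klt.

(2) The divisor $-K_{\cX}$ is relatively ample, so $H^i(\cX,\cL)=0$ for $i>0$ by
Theorem~\ref{thm-klt}(2). Now use the sequence $0 \to \cL \to \cL \to \cL|_X \to 0$.

(3) Some multiple of $qK_{\cX}+p\cD$ is Cartier and trivial on $X$. It is trivial on $\cX$ by
(2) and Remark~\ref{rem-trivial}, so $qK_{\cX}+p\cD \sim 0$ by Lemma~\ref{lem-torsion}. Choose
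integers $\alpha,\beta$ with $q\beta-p\alpha=1$ and put $\cH=\alpha K_{\cX}+\beta\cD$. This
satisfies both relations, and it is Cartier on $\cU$ and on $\cX \setminus X$.
\end{proof}

\section{Bounding the stable pairs} \label{bounding}

We fix a stable pair $(X,D)$, a smoothing, and $a$ and $\cH$ as in
Proposition~\ref{prop-smoothing}. We need one elementary fact about surface singularities
(compare \cite{KSB}, Section~4).

\begin{lem} \label{lem-hyp}
Let $(Y,aB)$ be an slc pair, with $a>0$, $Y$ Gorenstein and $B$ an effective Cartier divisor.
Then $Y$ has embedding dimension at most $3$ at each point $Q \in B$.
\end{lem}

\begin{proof}
The discrepancies of $(Y^{\nu},\Delta^{\nu})$ along divisors lying over $Q$ are integers
greater than $-1$, so they are nonnegative. On the minimal resolution, $K$ and the strict
transform of $\Delta^{\nu}$ are relatively nef, so the discrepancies there are also
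nonpositive. Hence both of these divisors have degree zero on each exceptional curve over $Q$.
If $Y$ is normal at $Q$, it follows that $Q$ is a smooth or Du Val point.

Otherwise the points over $Q$ lie on $\Delta^{\nu}$, so there are no exceptional curves and
they are smooth points of $Y^{\nu}$. Blowing them up shows that $\Delta^{\nu}$ is smooth there
too. Let $\tau$ be the involution of $\Delta^{\nu}$ exchanging the two branches of $Y$. Since
$Y$ is $S_2$, the sheaf $\cO_Y$ consists of the functions on $Y^{\nu}$ whose restriction to
$\Delta^{\nu}$ is $\tau$-invariant. Since $\hat{\cO}_{Y,Q}$ is local, the points over $Q$ form
one $\tau$-orbit. If there are two points then $\hat{\cO}_{Y,Q} \cong k[[x,y,z]]/(xy)$. If
there is one, take coordinates with $\Delta^{\nu}=(y=0)$ and $\tau^*x=-x$; then
$\hat{\cO}_{Y,Q} = k[[x^2,y,xy]]$.
\end{proof}

\begin{prop} \label{prop-index}
Let $n$ be the Cartier index of $\cH$ at a closed point $P \in X$. If $P \notin D$ then
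$n \mid q$. If $P \in D$ then $n \le q-p$.
\end{prop}

\begin{proof}
The first statement holds because $q\cH \sim \cD$. So let $P \in D$ and $n>1$. Replace $\cX$ by
an affine neighbourhood of $P$ on which $n\cH \sim 0$ and $\cH$ is Cartier outside $P$, and
form the cyclic cover
$$\tilde{\cX}=\Spec_{\cX} \bigoplus_{i=0}^{n-1}\cO_{\cX}(i\cH).$$
It is normal, it has a single point $\tilde{P}$ over $P$, and elsewhere it is a
$\mu_n$-torsor. It is CM by Theorem~\ref{thm-klt}(1). The pullback of $\cH$ is Cartier, hence
so are $K_{\tilde{\cX}}$ and the pullback $\tilde{\cD}$ of $\cD$. The pair
$(\tilde{\cX},\tilde{X}+a\tilde{\cD})$ is lc (\cite{KM}, Proposition~5.20), so its special
fibre $(\tilde{X},a\tilde{D})$ is slc. By Lemma~\ref{lem-hyp}, $\tilde{X}$ has embedding
dimension at most $3$ at $\tilde{P}$.

We first show that $\tilde{X}$ has an invariant equation. Embed $\tilde{\cX}$ equivariantly in
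$W \times T$, where $W$ is a representation of $\mu_n$ of dimension at least $3$. The ideal of
$\tilde{\cX}$ contains $\dim W-3$ eigenfunctions whose restrictions to $W \times \{0\}$ have
independent differentials at $\tilde{P}$. Near $\tilde{P}$ they define a fourfold $\cV$, smooth
over $T$, in which $\tilde{\cX}$ is cut out by one eigenfunction $\Phi$. Let $V$ be the special
fibre of $\cV$, and let $x_1,x_2,x_3$ be eigenfunctions forming local coordinates on $V$ at
$\tilde{P}$.

Let $1 \neq g \in \mu_n$. The fixed locus of $g$ in $\cV$ is smooth at $\tilde{P}$, of
dimension one more than the number of $x_i$ fixed by $g$. It meets $(\Phi=0)$ only at
$\tilde{P}$, so it is a curve. Thus $g$ fixes none of the $x_i$. Moreover $\Phi$ is nonzero at
some fixed point of $g$, so $g^*\Phi=\Phi$. Hence the equation $\phi=\Phi|_V$ of $\tilde{X}$ is
$\mu_n$-invariant.

Let $f$ be an eigenfunction on $V$ which cuts out $\tilde{D}$ on $\tilde{X}$, and let $\Omega$
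be the residue of $dx_1 \wedge dx_2 \wedge dx_3/\phi$. Then $\Omega^q/f^p$ generates
$\cO_{\tilde{X}}(qK_{\tilde{X}}+p\tilde{D})$ at $\tilde{P}$. This line bundle also has an
invariant generator, because $qK_X+pD \sim 0$. Therefore $(x_1x_2x_3)^q$ and $f^p$ transform by
the same character.

Fix a primitive $n$th root of unity $\zeta$. For $g \neq 1$ write $g^*x_i=\zeta^{w_i}x_i$ with
$0<w_i<n$, and put $|g|=w_1+w_2+w_3$. Let $w$ be the monomial valuation on $V$ with
$w(x_i)=w_i$. If $g^*h=\zeta^m h$ then $w(h) \equiv m \bmod n$. So we have shown that
$$w(\phi) \ge n \qquad \text{and} \qquad q|g| \equiv p\,w(f) \mod n.$$
By Theorem~\ref{thm-adj}(1), the pair $(V,\tilde{X}+a(f=0))$ is lc at $\tilde{P}$. Testing this
on $w$ gives
$$|g| \ \ge\ w(\phi)+a\,w(f) \ >\ n+\tfrac{p}{q}\,w(f).$$
Thus $q(|g|-n)-p\,w(f)$ is a positive multiple of $n$. Since $w(f) \ge 1$, we obtain
\begin{equation} \label{eq-age}
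q\,(|g|-n) \ \ge\ n+p \qquad \text{for all } g \neq 1.
\end{equation}
In particular $|g|>n$. But $|g|+|g^{-1}|=3n$, so $n<|g|<2n$. It follows that the determinant
character, which takes $g \neq 1$ to $\zeta^{|g|}$, is injective on $\mu_n$. So it takes the
value $\zeta$, and for that element $|g|=n+1$. Now \eqref{eq-age} reads $q \ge n+p$.
\end{proof}

\begin{rem}
So $K_X$ has local index at most $d$ if $3 \nmid d$, and at most $\frac{d}{3}$ if $3 \mid d$
(compare \cite{H1}, Theorem~2.22). The idea of playing the lc condition against the relation
$qK_X+pD \sim 0$ is Hacking's. Pairing $g$ with $g^{-1}$ is familiar from the study of terminal
singularities \cite{R}, and the element with $|g|=n+1$ is the analogue of Kawamata's divisor of
discrepancy $\frac{1}{n}$ (\cite{Sh}, Appendix).
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm-bounded}]
Put $N=q!$. Then $N\cH$ is Cartier by Proposition~\ref{prop-index}. Its restriction $L$ to $X$
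is an ample line bundle, and by Proposition~\ref{prop-smoothing}
$$L \cong \omega_X^{[-N/p]} \cong \cO_X(\tfrac{N}{q}D), \qquad
H^i(L^m)=0 \quad \text{for } i>0,\ m \ge 0.$$
Put $r=3N-p$. We show that $L^{4r}$ is very ample, so that $M=4rN$ has the required properties.

Let $\Gamma$ be a component of $D$, of multiplicity $\mu$. We claim that
$\omega_X \otimes L^3$ has a section which is nonzero at the generic point of $\Gamma$. We use
the method of Kawamata and Shokurov for lifting sections. Let $\pi \colon Y \to X$ be a
resolution of the component of $X$ containing $\Gamma$, such that $B=\frac{1}{\mu}\pi^*D$ has
simple normal crossing support. Write $\Gamma$ also for the strict transform; it has
coefficient $1$ in $B$. Put $E=3\pi^*L-\lfloor B \rfloor$. Then
$$E-\{B\}=2\pi^*L+\pi^*(L-\tfrac{1}{\mu}D),$$
and the last term is nef. Hence $H^1(K_Y+E)=0$ by Theorem~\ref{thm-klt}(2), and
$E \cdot \Gamma \ge 2$. By Riemann--Roch, $K_{\Gamma}+E|_{\Gamma}$ has a nonzero section, and
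this lifts to a section of
$$K_Y+E+\Gamma=K_Y+3\pi^*L-(\lfloor B \rfloor-\Gamma).$$
The divisor $\lfloor B \rfloor-\Gamma$ is effective and does not contain $\Gamma$. The trace
map $\pi_*\omega_Y \to \omega_X$ is an isomorphism at the generic point of $\Gamma$, so the
claim follows.

A general section of $\omega_X \otimes L^3$ is therefore nonzero at every generic point of $D$.
Let $\sigma \in H^0(L^r)$ be its $N$th power, and let $s \in H^0(L)$ be a section with divisor
$\frac{N}{q}D$. The common zero scheme $\Sigma$ of $s$ and $\sigma$ is finite. As $X$ is CM, the
Koszul complex
$$0 \to L^{r-1} \to L^{2r-1} \oplus L^r \to \cI_{\Sigma} \otimes L^{2r} \to 0$$
is exact, so $H^1(\cI_{\Sigma} \otimes L^{2r})=0$. Thus $A=L^{2r}$ is globally generated along
$\Sigma$. Elsewhere it is generated by $s^{2r}$ and $\sigma^2$.

Finally, $H^1(A)=H^2(\cO_X)=0$, so the direct image of $\cO_X$ under the finite morphism
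defined by $A$ is $2$-regular. Hence $H^0(A^m) \otimes H^0(A) \to H^0(A^{m+1})$ is surjective
for $m \ge 2$ (\cite{Mu}, Lecture~14). So the section ring of the ample bundle $A^2$ is
generated in degree $1$, and $A^2$ is very ample.
\end{proof}

\section{Existence and uniqueness of limits} \label{limits}

\begin{proof}[Proof of Theorem~\ref{thm-exist}]
Take $(\cY,\cC)$ as in Theorem~\ref{thm-ss}, and write $Y=Y_1+\cdots+Y_n$. The divisor
$qK_{\cY}+p\cC$ is trivial on the generic fibre, and $Y \sim 0$. So
$$qK_{\cY}+p\cC \sim E=\sum e_iY_i, \qquad e_i \in \bZ, \quad \min e_i=0.$$
Fix an ample Cartier divisor $A$ on $\cY$, let $\gamma=\cC \cdot Y \cdot A$, and choose a
rational number $\epsilon$ with $0<\epsilon<\frac{1}{n\gamma}$. Put $a=\frac{p+\epsilon}{q}$.
Then $\frac{3}{d}<a<1$, so $(\cY,a\cC)$ is klt and $K_{\cY}+a\cC$ is ample over $T^{\times}$.
Let $\psi \colon \cY \dashrightarrow \cX$ be its canonical model over $T$, with $u$, $v$, $F$
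as in Theorem~\ref{thm-klt}(3), and put $\cD=\psi_*\cC$. Over $T^{\times}$, the map $\psi$ is
an isomorphism and $F=0$.

We claim that $\psi_*E=0$. Write $E-q\,u_*F=\sum b_iY_i$, numbering the components so that
$b_1 \ge \cdots \ge b_n$. Then $b_i \le e_i$, with equality if $Y_i$ is not contracted. In
particular $b_n \le 0$. We have
$$\epsilon\,\cC+\sum b_iY_i \ \sim_{\bQ}\ q\,u_*v^*(K_{\cX}+a\cD).$$
Since $v^*(K_{\cX}+a\cD)$ is semiample, this class has an effective representative containing
no $Y_i$. So its product with each $Y_i \cdot A$ is nonnegative. Summing over $i \le l$ and
using $Y \sim 0$, we find
\begin{equation} \label{eq-graph}
\sum_{i \le l < j}(b_i-b_j)\; Y_i \cdot Y_j \cdot A
\ \le\ \epsilon \sum_{i \le l}\cC \cdot Y_i \cdot A \ \le\ \epsilon\gamma
\qquad (1 \le l<n).
\end{equation}
The numbers $Y_i \cdot Y_j \cdot A$ here are nonnegative integers, and one of them is positive
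because $Y$ is connected. Hence $b_l-b_{l+1} \le \epsilon\gamma$ for each $l$, and so
$b_i \le n\epsilon\gamma<1$ for all $i$. If $Y_i$ is not contracted, the nonnegative integer
$e_i=b_i$ must therefore be zero. This proves the claim.

It follows that $qK_{\cX}+p\cD \sim 0$. As $K_{\cX}+a\cD$ is $\bQ$-Cartier and
$a \neq \frac{p}{q}$, both $K_{\cX}$ and $\cD$ are $\bQ$-Cartier. Since $F \ge 0$, the pair
$(\cX,a\cD)$ is klt and $(\cX,X+a\cD)$ is lc, because the same is true on $\cY$. So $\cX$ is
CM, the fibre $X=\psi_*Y$ is reduced and connected, and $(X,aD)$ is slc by
Theorem~\ref{thm-adj}(1). At a codimension $1$ point of $X$, either $X$ is smooth, and then so
is $\cX$, or $X$ is nodal and $\cD$ does not pass through the point. Thus $(\cX,\cD)/T$ is a
family of pairs, and hence a smoothing. By restriction, $K_X+aD$ is ample and
$qK_X+pD \sim 0$. So $(X,D)$ is stable.
\end{proof}

\begin{rem}
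The inequality \eqref{eq-graph} is a quantitative form of Zariski's lemma, that a nef divisor
supported on a fibre is a multiple of the fibre. The lemma is applied in \cite{H1} after a
minimal model program has made the divisor nef. The quantitative form makes that preparation
unnecessary.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm-unique}]
This is the usual argument for uniqueness of canonical models. Call the smoothings
$(\cX^1,\cD^1)$ and $(\cX^2,\cD^2)$, identified over $T^{\times}$. By
Proposition~\ref{prop-smoothing} we can choose $a$ such that both pairs
$(\cX^i,X^i+a\cD^i)$ are lc and both divisors $A^i=K_{\cX^i}+X^i+a\cD^i$ are ample. For
sufficiently divisible $m$, regard a section of $mA^1$ as a rational $m$-canonical form. By the
lc condition it has a pole of order at most $m$ along every divisor over $\cX^1$, in particular
along each component of $X^2$. So it is a section of $mA^2$. By symmetry the section rings of
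$mA^1$ and $mA^2$ are equal, and we conclude by taking $\Proj$.
\end{proof}

\section{Push forward and base change} \label{pfbc}

\begin{prop} \label{prop-pfbc}
Let $\cX/S$ be a flat family of CM surfaces, $j \colon \cU \to \cX$ an open subscheme with
finite complement in each fibre, $\cL$ a line bundle on $\cU$, and $\cF=j_*\cL$.
\begin{enumerate}
\item $\cF$ is coherent. It commutes with base change if and only if
$\cF \otimes k(s) \to (j_s)_*\cL_s$ is surjective for all $s \in S$, and in that case it is
flat over $S$.
\item Suppose $\cX/S$ is projective and $S$ is quasiprojective over $\bC$. Then there is a
finite stratification $\coprod S_i \to S$ by locally closed subschemes such that a morphism
$S' \to S$ factors through $\coprod S_i$ if and only if $(j_{S'})_*\cL_{S'}$ commutes with base
change.
\end{enumerate}
\end{prop}

\begin{proof}
Extend $\cL^{-1}$ to a coherent sheaf $\cE$ on $\cX$, and take a presentation
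$\cP_1 \to \cP_0 \to \cE \to 0$ by vector bundles. This exists locally, which suffices for (1),
and globally in case (2). Let $\theta \colon \cP_0^{\vee} \to \cP_1^{\vee}$ be the dual map,
with image $\cI$ and cokernel $\cG$. By Remark~\ref{rem-depth}, for every $S' \to S$ we have
$$(j_{S'})_*\cL_{S'}=\cHom(\cE_{S'},\cO_{\cX_{S'}})=\ker \theta_{S'}.$$
In particular $\cF=\ker\theta$ is coherent. If $\cG$ is flat over $S$, then so are $\cI$ and
$\ker\theta$, and $\ker\theta$ commutes with base change. Conversely, the cokernel of
$\cF \otimes k(s) \to \ker\theta_s$ is
$$\ker\big(\cI \otimes k(s) \to \cP_1^{\vee} \otimes k(s)\big)
=\Tor_1^{\cO_{S,s}}(\cG,k(s)).$$
If this vanishes for all $s$, then $\cG$ is flat by the local criterion. This proves (1), and
shows that $\cF$ commutes with base change exactly when $\cG$ is flat. Cokernels commute with
every base change, so for (2) we take the flattening stratification of $\cG$
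(\cite{Mu}, Lecture~8).
\end{proof}

\begin{rem}
In \cite{H1} the stratification was available only for reduced $S'$ (see Remark~8.10 there),
and this is why Artin's method was used. Part (2) is a case of the main theorem of \cite{Ko2},
which is proved by constructing a moduli space of husks. For the use of the cokernel $\cG$ to
test base change, see \cite{LN}, Section~3.
\end{rem}

\begin{cor} \label{cor-allowable}
A smoothing of a stable pair is allowable.
\end{cor}

\begin{proof}
The sheaves $\cO_{\cX}(iK_{\cX})$ and $\cO_{\cX}(i\cD)$ are invertible over $T^{\times}$. They
are CM by Theorem~\ref{thm-klt}(1), as $\cX$ is klt. So their restrictions to $X$ are CM, and
hence are pushed forward from $\cU \cap X$. Now apply Proposition~\ref{prop-pfbc}(1).
\end{proof}

\begin{rem} \label{rem-flatD}
In a family of pairs, the ideal of $\cD$ is $\cO_{\cX}(-\cD)$, by Remark~\ref{rem-depth}. If
the family is allowable, the inclusion of this ideal in $\cO_{\cX}$ stays injective on each
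fibre. So $\cD$ is flat over $S$, and its pullbacks are the scheme theoretic ones. In the other
direction, suppose a closed subscheme $\cD \subset \cX$ is flat over $S$ with CM fibres of pure
dimension $1$. Then its associated points are generic points of fibres, so it is the closure of
$\cD \cap \cU$.
\end{rem}

\section{Construction of the stack $\cM_d$} \label{construct}

Fix $M$ as in Theorem~\ref{thm-bounded}. For a family of pairs $f \colon (\cX,\cD) \to S$ put
$\cA=\omega_{\cX/S}^{[-M/p]}$. Let $\ell+1=h^0(\cO_{\bP^2}(3M/p))$ and $G=\PGL_{\ell+1}$.

\begin{con} \label{con-Z}
Start with the Hilbert scheme of flags $D \subset X \subset \bP^{\ell}$ having the Hilbert
polynomials of a curve of degree $d$ in $\bP^2$, polarised by $\cO(3M/p)$. Impose the following
conditions in turn.
\begin{enumerate}
\item[(a)] $X$ is a connected CM surface and $D$ is CM of pure dimension $1$. Outside a finite
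set, $X$ is Gorenstein and $D$ is Cartier. The sheaves $\cO_X$ and $\cO_X(1)$ have no higher
cohomology, and $H^0(\cO_{\bP^{\ell}}(1)) \to H^0(\cO_X(1))$ is bijective.
\item[(b)] $\omega_{\cX/S}^{[i]}$ and $\cO_{\cX}(i\cD)$ commute with base change for
$1 \le i \le M$.
\item[(c)] $\omega_{\cX/S}^{[M/p]} \cong \cO_{\cX}(-1)$ and
$\cO_{\cX}(\frac{M}{q}\cD) \cong \cO_{\cX}(1)$, locally on the base $S$.
\end{enumerate}
The conditions (a) on the geometric fibres are open, and over the resulting open set the
universal flag is a family of pairs by Remark~\ref{rem-flatD}. Condition (b) is represented by
a stratification, by Proposition~\ref{prop-pfbc}(2). The sheaves in (c) are then flat, so (c)
is open by Remark~\ref{rem-trivial}. We obtain a quasiprojective scheme $Z_0$ with an action of
$G$. Its universal family is allowable, since by (c) the sheaves in (b) are locally periodic in
$i$ with period $M$.

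Let $Z_1 \subset Z_0$ be the open subscheme where $X$ is smooth. There $X$ is a del Pezzo
surface of degree $9$, so $X \cong \bP^2$. Let $Z_2$ be the scheme theoretic closure of $Z_1$.
Let $Z \subset Z_2$ be the locus where $(X,aD)$ is slc for some $a>\frac{3}{d}$; it is open by
Theorem~\ref{thm-adj}(2). Let $Z^{\circ} \subset Z_1$ be the open subscheme where $D$ is
smooth. Every plane curve deforms to a smooth one, so $Z^{\circ}$ is a dense open subscheme of
$Z$. All these subschemes are $G$-invariant.
\end{con}

\begin{thm} \label{thm-quotient}
$\cM_d \cong [Z/G]$. In particular, $\cM_d$ is an algebraic stack of finite type over $\bC$.
\end{thm}

\begin{proof}
A stable pair has the Hilbert polynomials specified above, because it has a smoothing, in which
$\cD$ is flat (Lemma~\ref{lem-curve}, Corollary~\ref{cor-allowable}, Remark~\ref{rem-flatD}).
Also $\cO_X$ has no higher cohomology, by Proposition~\ref{prop-smoothing}(2).

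Let $f \colon (\cX,\cD) \to S$ be any allowable family whose geometric fibre at $s$ is stable,
and work near $s$. The sheaves $\cA$ and $\cO_{\cX}(\frac{M}{q}\cD)$ are flat over $S$ and
restrict to the line bundle of Theorem~\ref{thm-bounded}. So they are invertible, and they are
isomorphic by Remark~\ref{rem-trivial}. Moreover $f_*\cA$ is free of rank $\ell+1$ and commutes
with base change, and each basis embeds the family in $\bP^{\ell}_S$ and defines a morphism
$S \to Z_0$. By (a) and (c), every morphism $S \to Z_0$ inducing the family arises locally in
this way. Since $\cA$ is canonically attached to the family, the ways of inducing it from $Z_0$
correspond to the isomorphisms $\bP(f_*\cA) \cong \bP^{\ell}_S$, which form a $G$-torsor
over $S$.

Bases of a free module lift along surjections of local rings. So $Z_0 \otimes k$ is the base of
a versal allowable deformation of each stable pair over $k$. Scheme theoretic closure commutes
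with flat base change, so we may use $Z_2 \otimes k$ in Definition~\ref{def-Md}. Now $Z_2$ is
$G$-invariant, and whether a morphism factors through a closed subscheme can be tested on
faithfully flat extensions of the local rings of the source. Hence an allowable family of
stable pairs lies in $\cM_d(S)$ if and only if its local classifying morphisms to $Z_0$ factor
through $Z_2$, or equivalently through $Z$.

It remains to check that the fibre $(X,D)$ at any point $z \in Z(k)$ is stable. Condition (1)
of Definition~\ref{def-stable} holds by (c) and the definition of $Z$. Choose a curve
$T \to Z \otimes k$ taking $0$ to $z$ and $T^{\times}$ into $Z_1 \otimes k$. By (c) the induced
family is a smoothing, which gives (3), and a multiple of $qK_{\cX}+p\cD$ is trivial.
Lemma~\ref{lem-torsion} shows that $qK_{\cX}+p\cD \sim 0$, which gives (2).

So an object of $\cM_d(S)$ determines a $G$-torsor over $S$ with an equivariant morphism to
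$Z$. Conversely, such data give by descent a family in a Severi--Brauer scheme over $S$, and
this family lies in $\cM_d(S)$. The two constructions are inverse to each other.
\end{proof}

We use the valuative criterion in the following form.

\begin{lem} \label{lem-valuative}
Let $h \colon W \to W'$ be a morphism of quasiprojective $\bC$-schemes, and let
$W^{\circ} \subset W$ be a dense open subset. Suppose that, whenever
$c \colon T^{\times} \to W^{\circ}$ is a morphism such that $h \circ c$ extends over $T$, the
morphism $c$ extends to $T \to W$ after a finite base change. Then $h$ is proper.
\end{lem}

\begin{proof}
Embed $W$ as a dense open subscheme of a scheme $\overline{W}$ projective over $W'$. A curve
joining a point of $\overline{W} \setminus W$ to $W^{\circ}$ would contradict the hypothesis.
So $W=\overline{W}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Theorem~\ref{thm-quotient}, $\cM_d=[Z/G]$, and the smooth plane curves form the dense open
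substack $\cM_d^{\circ}=[Z^{\circ}/G]$.

We first show that $G \times Z \to Z \times Z$, $(g,z) \mapsto (z,gz)$, is proper. Let
$(g,z) \colon T^{\times} \to G \times Z^{\circ}$ be a morphism such that $z$ and $gz$ extend to
morphisms $T \to Z$. These define two smoothings of stable pairs, and $g$ is an isomorphism
between them over $T^{\times}$. The isomorphism extends over $T$ by Theorem~\ref{thm-unique},
and its action on $\bP(f_*\cA)$ extends $g$. So the map is proper by
Lemma~\ref{lem-valuative}; that is, $\cM_d$ is separated.

The stabilisers are now both proper and affine, hence finite, and they are reduced because the
characteristic is zero. So the diagonal of $\cM_d$ is unramified, and $\cM_d$ is a
Deligne--Mumford stack (\cite{DM}, Theorem~4.21).

By Chow's lemma (\cite{LMB}, Corollaire~16.6.1) there is a proper surjection $W \to \cM_d$ with
$W$ a quasiprojective scheme. Let $W^{\circ}$ be the inverse image of $\cM_d^{\circ}$. We may
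replace $W$ by the closure of $W^{\circ}$, because the image of this closure is closed and
dense. Let $c \colon T^{\times} \to W^{\circ}$ be a morphism. After a finite base change, the
corresponding family is a family of smooth curves in $\bP^2 \times T^{\times}$, and it extends
to a smoothing of a stable pair by Theorem~\ref{thm-exist}. The smoothing is allowable by
Corollary~\ref{cor-allowable}. Its classifying morphism $T \to Z_0$ factors through $Z_2$,
since $T$ is reduced and $T^{\times}$ maps to $Z_1$. So it defines a morphism $T \to \cM_d$. As
$W \to \cM_d$ is proper, $c$ extends over $T$. By Lemma~\ref{lem-valuative}, $W$ is proper over
$\bC$. Since $W$ surjects onto the separated finite type stack $\cM_d$, the stack is proper.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[ABB+]{ABB} K.~Ascher, D.~Bejleri, H.~Blum, K.~DeVleming, G.~Inchiostro, Y.~Liu,
X.~Wang, \emph{Moduli of boundary polarized Calabi--Yau pairs}, arXiv:2307.06522.

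\bibitem[B]{B} C.~Birkar, \emph{Geometry of polarised varieties}, arXiv:2006.11238.

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal
models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[DM]{DM} P.~Deligne, D.~Mumford, \emph{The irreducibility of the space of curves of
given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem[H1]{H1} P.~Hacking, \emph{A compactification of the space of plane curves},
arXiv:math/0104193.

\bibitem[H2]{H2} P.~Hacking, \emph{Compact moduli of plane curves}, Duke Math. J.
\textbf{124} (2004), 213--257.

\bibitem[Ka]{Ka} M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math.
\textbf{167} (2007), 129--133.

\bibitem[KKMS]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford, B.~Saint-Donat, \emph{Toroidal
embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

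\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge University Press, 1998.

\bibitem[KMM]{KMM} Y.~Kawamata, K.~Matsuda, K.~Matsuki, \emph{Introduction to the minimal model
problem}, Adv. Stud. Pure Math. \textbf{10} (1987), 283--360.

\bibitem[Ko1]{Ko1} J.~Koll\'ar, \emph{Toward moduli of singular varieties}, Compositio Math.
\textbf{56} (1985), 369--398.

\bibitem[Ko2]{Ko2} J.~Koll\'ar, \emph{Hulls and husks}, arXiv:0805.0576.

\bibitem[Ko3]{Ko3} J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge
University Press, 2023.

\bibitem[KSB]{KSB} J.~Koll\'ar, N.~Shepherd-Barron, \emph{Threefolds and deformations of
surface singularities}, Invent. Math. \textbf{91} (1988), 299--338.

\bibitem[KX]{KX} J.~Koll\'ar, C.~Xu, \emph{Moduli of polarized Calabi--Yau pairs},
arXiv:1906.05907.

\bibitem[LMB]{LMB} G.~Laumon, L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

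\bibitem[LN]{LN} Y.~Lee, N.~Nakayama, \emph{Grothendieck duality and $\bQ$-Gorenstein
morphisms}, Publ. RIMS Kyoto Univ. \textbf{54} (2018), 517--648.

\bibitem[Mu]{Mu} D.~Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of Math.
Studies 59, Princeton University Press, 1966.

\bibitem[R]{R} M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos.
Pure Math. \textbf{46} (1987), Part 1, 345--414.

\bibitem[Sh]{Sh} V.~Shokurov, \emph{Three-dimensional log perestroikas}, with an appendix by
Y.~Kawamata, Russian Acad. Sci. Izv. Math. \textbf{40} (1993), 95--202.

\end{thebibliography}

\end{document}
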